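\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\PU}{\mathrm{PU}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spec}{sp}

\title[A short proof of bounded normal generation]{A short proof of bounded normal generation\\ for $\mathrm{II}_1$ factors, with the optimal bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dowerk and Thom proved that the conjugacy classes of $v$ and $v^{-1}$ cover the projective unitary group of a $\mathrm{II}_1$ factor in $O(|\log\ell(v)|/\ell(v))$ steps, where $\ell(v)$ is the $1$-norm distance from $v$ to the scalars. We give a short self-contained proof that uses no approximation and no reduction to matrices. It yields the bound $400/\ell(v)$, which is optimal up to the constant, and it removes the finite-spectrum hypothesis from their local estimate. We also give short proofs of their theorems on $\PU(n)$, on invariant automatic continuity, and on uniqueness of the Polish group topology.
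\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a finite factor with normalized trace $\tau$, and let $G=\PU(M)=\U(M)/\T$. For $v\in G$, let $C(v)$ be the set of conjugates of $v$ and of $v^{-1}$. If $M$ is of type $\mathrm{II}_1$, put
\[
\mu_t(x)=\inf\{\|xp\| : p\in M \text{ a projection},\ \tau(1-p)\le t\}.
\]
This function of $t$ is the decreasing rearrangement of $|x|$ on $[0,1)$ and vanishes for $t\ge1$, so $\|x\|_1=\int_0^1\mu_t(x)\,dt$; see \cite{FK}. If $M=M_n(\mathbb C)$, let instead $\mu_0(x)\ge\dots\ge\mu_{n-1}(x)$ be the singular values of $x$. In both cases define functions on $G$ by
\[
\ell(v)=\min_{\lambda\in\T}\|1-\lambda v\|_1,
\qquad
\ell_t(v)=\min_{\lambda\in\T}\mu_t(1-\lambda v).
\]

\subsection*{Previous results}
Let $M$ be of type $\mathrm{II}_1$. Broise \cite{Br} showed that every unitary in $M$ is a product of symmetries, and de la Harpe \cite{dlH} showed that $G$ is simple. The main theorem of Dowerk and Thom \cite[Theorems 1.2 and 1.3]{DT} is a quantitative form of simplicity. It says that, for separable $M$ and a universal constant $c$:
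\begin{itemize}
\item[(a)] if $v\ne1$, then $G=C(v)^k$ for all $k\ge c(1+|\log\ell(v)|)/\ell(v)$;
\item[(b)] if $u$ has finite spectrum and rational spectral weights, and $\ell_0(u)\le m\ell_t(v)$ for all $t\in[0,s]$, then $u\in C(v)^{cm\lceil1/s\rceil}$.
\end{itemize}
(The bound in (a) is written there as $c|\log\ell(v)|/\ell(v)$. The summand $1$ is needed when $\ell(v)$ is close to $1$.)

To my knowledge these are the best bounds in the literature, and \cite{DT} contains their only proof. Its last step, Broise's theorem, has since been sharpened to six symmetries by Bhat, Nayak and Shankar \cite{BNS}, and to four by Wang, Wang and Zhang \cite{WWZ}. Chand and Robert \cite{CR} used Lie ideals to prove bounded normal generation for a large class of simple $C^*$-algebras. Their theorem does not give a bound in terms of $\ell(v)$.

\subsection*{Results}
We prove the following stronger statement.

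\begin{theorem}\label{main}
Let $M$ be any $\mathrm{II}_1$ factor, and let $u,v\in G=\PU(M)$.
\begin{itemize}
\item[(a)] If $v\neq1$, then $G=C(v)^k$ for every integer $k\ge400/\ell(v)$.
\item[(b)] If $m\in\mathbb N$, $s>0$ and $\ell_0(u)\le m\ell_s(v)$, then $u\in C(v)^{280m\lceil1/s\rceil}$.
\end{itemize}
\end{theorem}

Thus the logarithm in (a) and the spectral restriction on $u$ in (b) are unnecessary. Part (a) is optimal up to the constant. Indeed, $\ell\le k\ell(v)$ on $C(v)^k$, and a symmetry of trace zero has $\ell=1$, so $G=C(v)^k$ forces $k\ge1/\ell(v)$.

The other two theorems in the introduction of \cite{DT} also have short proofs, which we include. Neither is used for Theorem \ref{main}. The first is \cite[Theorem 1.1]{DT} with $16$ in place of $24$. The second is \cite[Theorem 1.4]{DT}, where separability of $M$ is a standing assumption in the proof.

\begin{theorem}\label{matrix}
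Let $u,v\in\PU(n)$, and let $m\ge1$ and $1\le s\le n$ be integers. If $\ell_0(u)\le m\ell_{s-1}(v)$, then $u\in C(v)^{16m\lceil n/s\rceil}$.
\end{theorem}

\begin{theorem}\label{auto}
Let $M$ be a finite factor, and give $G=\PU(M)$ the strong operator topology. Every homomorphism from $G$ to a separable SIN group is continuous. If $M$ has separable predual, this topology is the only Polish group topology on $G$.
\end{theorem}

Here SIN means that the identity has a basis of conjugation-invariant neighbourhoods.

\subsection*{What is simpler, and what is borrowed}
The proof in \cite[Sections 3--7]{DT} first establishes the matrix theorem. It then transfers it to $M$ through several finite-spectrum approximations, following the functions $\ell_t$ through each. The logarithm arises because only one value of $t$ is used in the end.

Our proof consists of four lemmas, each an exact construction inside $M$. The main new step is Lemma \ref{cyclic}. If $p_1,\dots,p_n$ are projections of equal trace with sum $1$, then the product of the $n$ cyclic shifts of $\sum_j e^{i\alpha_j}p_j$ is the scalar $e^{i\sum_j\alpha_j}$. This replaces the matrix theorem, and it uses all values of $t$ at once. There are two further new devices. A shortest-arc argument (Lemma \ref{arc}) produces a large commutator directly. Cutting at medians (Lemma \ref{halve}) gives operator norm control in Broise's construction.

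Lemma \ref{rot} is a variant of an $\mathrm{SU}(2)$ lemma of Nikolov and Segal \cite[Lemma 5.20]{NS} and of its measurable version in \cite{DT}. Working with elements $\diag(z,z^*)$ follows \cite{Br,DT}. The halving construction in Lemma \ref{halve} is Broise's; for related constructions with norm control see \cite{FH} and \cite[Lemma 2.1]{WWZ}. We prove everything that we use from these papers.

\section{Conventions}

We use the following textbook facts about a $\mathrm{II}_1$ factor. Its nonzero corners are $\mathrm{II}_1$ factors. Its maximal abelian subalgebras are diffuse. Projections of equal trace are equivalent, so a partition of $1$ into $n$ projections of equal trace identifies the factor with $M_n(N)$ for a corner $N$. For elements of $N$, we compute $\mu_t$ with the normalized trace of $N$.

\subsection*{Slices}
Let $h$ be a bounded real Borel function of a unitary $u$, and let $h^\downarrow$ be its decreasing rearrangement on $[0,1)$. A maximal abelian subalgebra containing $u$ is diffuse. Hence it contains projections $p_1,\dots,p_n$ of trace $1/n$ and sum $1$ such that $h$ is distributed on $p_j$ as $h^\downarrow$ is on $[\frac{j-1}n,\frac jn)$. We call them the \emph{$n$ slices} of $h$. They commute with $u$.

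\subsection*{Commutators}
For a unitary $v$ in a von Neumann algebra, put
\[
K(v)=\{gvg^*\cdot hv^*h^* : g,h\text{ unitary}\}.
\]
This set contains $1$, is closed under conjugation and inversion, and does not change when $v$ is multiplied by a scalar. Also
\begin{equation}\label{rules}
x\in K(v)^n\ \Longrightarrow\ K(x)\subseteq K(v)^{2n},
\qquad\qquad
K(v)\oplus1\subseteq K(v\oplus v').
\end{equation}
For $v\in\U(M)$, the image of $K(v)^n$ in $G$ lies in $C(v)^{2n}$.

\subsection*{Balanced unitaries}
A unitary in a $\mathrm{II}_1$ factor is \emph{balanced} if it equals $\diag(z,z^*)$ under some identification of the factor with $M_2(N)$. The identity is balanced. A finite or countable direct sum of balanced unitaries in orthogonal corners is balanced: add the matrix units.

\subsection*{Angles}
For a unitary $u$, let $\rho(u)\in[0,\pi]$ be the least $\alpha$ with $\spec(u)\subseteq e^{i[-\alpha,\alpha]}$. Then $\rho(u)\le\frac\pi2\|1-u\|$. By the spectral theorem, $\rho(u)$ is the supremum over unit vectors $\xi$ of the angle $\arccos\operatorname{Re}\langle u\xi,\xi\rangle$. The triangle inequality for angles gives $\rho(ab)\le\rho(a)+\rho(b)$. Multiplying $a$ and $b$ by scalars, we get for all compact intervals $I,J$
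\begin{equation}\label{arcs}
\spec(a)\subseteq e^{iI},\quad \spec(b)\subseteq e^{iJ}
\quad\Longrightarrow\quad \spec(ab)\subseteq e^{i(I+J)}.
\end{equation}

\section{Proof of Theorem \ref{main}}

\begin{lemma}\label{rot}
Let $a,b,z$ be commuting unitaries in a von Neumann algebra $N$ with $|1-z|\le|a-b|$. Then $\diag(z,z^*)\in K(\diag(a,b))$ in $M_2(N)$.
\end{lemma}

\begin{proof}
First let $a,b,z$ be scalars. Define $\varphi\in[0,\pi/2]$ by $|1-z|=|a-b|\sin\varphi$, with $\varphi=0$ if $a=b$. Let $d=\diag(a,b)$, and let $R$ be the rotation matrix with angle $\varphi$. The unitary $X=dRd^*R^*$ has determinant $1$ and trace
\[
2\cos^2\varphi+(a\bar b+\bar ab)\sin^2\varphi
=2-|a-b|^2\sin^2\varphi=2-|1-z|^2=z+\bar z.
\]
Hence $Q^*XQ=\diag(z,\bar z)$ for some $Q\in\mathrm{SU}(2)$. Since $(X-z)(X-\bar z)=0$, we may take the first column of $Q$ to be the first nonzero column of $X-\bar z$, normalized. If there is none, we take $Q=1$.

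With these choices, $R$ and $Q$ are Borel functions on $\{(a,b,z)\in\T^3:|1-z|\le|a-b|\}$. The general case follows by applying the joint Borel functional calculus to the identity $Q^*dRd^*R^*Q=\diag(z,\bar z)$.
\end{proof}

For the rest of this section, $M$ is a $\mathrm{II}_1$ factor and $v\in\U(M)$ is fixed.

\begin{lemma}\label{arc}
There are $\lambda\in\T$, an identification $M=M_4(N)$, and $w\in\U(N)$ such that
\[
\diag(w,w^*,1,1)\in K(v)
\qquad\text{and}\qquad
\mu_t(1-w)\ge\tfrac12\,\mu_t(1-\lambda v)\quad\text{for all }t\ge0.
\]
\end{lemma}

\begin{proof}
Give $\T$ the spectral distribution of $v$. By compactness there is a shortest closed arc of measure at least $1/4$, possibly a point. After replacing $v$ by a suitable $\lambda v$, this arc is $e^{i[-r,r]}$. Some quarter circle has measure at least $1/4$, so $r\le\pi/4$. Every closed subarc of $e^{i(-3r,3r)}$ is a union of three closed arcs of length less than $2r$. Hence $e^{i(-3r,3r)}$ has measure at most $3/4$.

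Put $\delta=|1-e^{ir}|$, so that $|1-e^{3ir}|=(1+2\cos r)\delta\ge2\delta$. Take the four slices of $|1-v|$. By the preceding paragraph, $|1-v|\ge2\delta$ on the first slice and $|1-v|\le\delta$ on the last. Use the slices to write $M=M_4(N)$ and $v=\diag(a,b,c,d)$, where $a$ comes from the first slice and $b$ from the last. For every vector $\xi$,
\[
\|(a-b)\xi\|\ge\|(1-a)\xi\|-\delta\|\xi\|\ge\tfrac12\|(1-a)\xi\|.
\]
Put $w=ab^*$. For $0\le t<1$ we get
\[
\mu_t(1-w)=\mu_t(a-b)\ge\tfrac12\mu_t(1-a)=\tfrac12\mu_{t/4}(1-v)\ge\tfrac12\mu_t(1-v).
\]
Finally, if $g$ swaps the first two coordinates, then $vgv^*g^*=\diag(w,w^*,1,1)$.
\end{proof}

Fix these $\lambda$, $N$ and $w$. For $n\ge1$ put
\[
S_n=\sum_{j=1}^n\mu_{j/n}(1-\lambda v).
\]

\begin{lemma}\label{cyclic}
Every balanced $x\in\U(M)$ with $2\rho(x)\le S_n$ belongs to $K(v)^{4n}$.
\end{lemma}

\begin{proof}
Put $\alpha=\rho(x)$. By Lemma \ref{arc} we can write $\alpha=\alpha_1+\dots+\alpha_n$ with $0\le\alpha_j\le\mu_{j/n}(1-w)$. Let $p_1,\dots,p_n\in N$ be the $n$ slices of $|1-w|$, and put $z=\sum_je^{i\alpha_j}p_j$. Then $z$ commutes with $w$, and $|1-z|\le\sum_j\alpha_jp_j\le|1-w|$. Apply Lemma \ref{rot} to the first and third entries of $\diag(w,w^*,1,1)$. By \eqref{rules},
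\[
\diag(z,1,z^*,1)\in K(v)^2.
\]
Let $g\in\U(N)$ permute $p_1,\dots,p_n$ cyclically. The $n$ conjugates $g^kzg^{-k}$, $0\le k<n$, commute, and their product is $e^{i\alpha}$. Therefore
\[
y:=\diag(e^{i\alpha},1,e^{-i\alpha},1)\in K(v)^{2n}.
\]

Now write $x=\diag(x_0,x_0^*)$ in $M=M_2(N_0)$. Choose a projection $q\in N_0$ of normalized trace $1/2$ that commutes with $x_0$, and put $a=e^{i\alpha}q+e^{-i\alpha}(1-q)$. Then $|1-x_0|\le|1-e^{i\alpha}|=|a-1|$, so $x\in K(\diag(a,1))$ by Lemma \ref{rot}. The unitaries $\diag(a,1)$ and $y$ have the same finite spectrum with the same weights, so they are conjugate. Thus $x\in K(y)\subseteq K(v)^{4n}$.
\end{proof}

Part (ii) of the last lemma is needed only for Theorem \ref{main}(b).

\begin{lemma}\label{halve}
Let $u\in\U(M)$.
\begin{itemize}
\item[(i)] $u$ is a product of five balanced unitaries.
\item[(ii)] Some scalar multiple of $u$ is a product of five balanced unitaries $x$ with $\rho(x)\le2\rho(u)$.
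\end{itemize}
\end{lemma}

\begin{proof}
(i) Starting from $e_0=1$ and $u_0=u$, we construct projections $e_k$ of trace $2^{-k}$ and unitaries $u_k\in e_kMe_k$. Split $e_k$ into two projections of equal trace that commute with $u_k$. If $k=0$, let $e_1$ be the first of them. If $k\ge1$, let $e_{k+1}$ be any projection of trace $2^{-k-1}$ orthogonal to $e_1,\dots,e_k$. Identify both halves of $e_k$ with $e_{k+1}$ by partial isometries (using the identity of $e_1$ for the first half of $e_0$). Then $u_k=\diag(a_k,b_k)$ with $a_k,b_k\in\U(e_{k+1}Me_{k+1})$, and we put $u_{k+1}=a_kb_k$.

For $k\ge1$, in the corner of $e_k+e_{k+1}$,
\[
t_k:=u_k\oplus u_{k+1}^*=\diag(a_k,b_k,b_k^*a_k^*)=\diag(1,b_k,b_k^*)\,\diag(a_k,1,a_k^*)
\]
is a product of two balanced unitaries. Since $\sum_{k\ge1}e_k=1$, we have
\[
u=\diag(u_1,1)\,\diag(b_0^*,b_0)
=(t_1\oplus t_3\oplus\cdots)\,(e_1\oplus t_2\oplus t_4\oplus\cdots)\,\diag(b_0^*,b_0).
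\]
This is a product of $2+2+1$ balanced unitaries, each with $\rho\le\sup_{k\ge0}\rho(u_k)$.

(ii) We choose the halves so that $\spec(u_k)\subseteq e^{iI_k}$ for compact intervals $I_k$ of length $2\rho(u)$. Let $I_0=[-\rho(u),\rho(u)]$. Given $I_k=[\alpha,\beta]$, write $u_k=e^{ih}$, where $h$ is a Borel function of $u_k$ with values in $I_k$. Split $e_k$ into the two slices of $h$. For the median $\kappa=h^\downarrow(1/2)\in I_k$ we have
\[
\spec(a_k)\subseteq e^{i[\kappa,\beta]},\qquad \spec(b_k)\subseteq e^{i[\alpha,\kappa]}.
\]
By \eqref{arcs} we may take $I_{k+1}=I_k+\kappa$.

Since $I_{k+1}\subseteq2I_k$, the compact intervals $2^{-k}I_k$ are nested, so they have a common point $\gamma$. Run the construction for $e^{-i\gamma}u$, with the same projections and partial isometries. This replaces $u_k$ by $e^{-i2^k\gamma}u_k$. As $2^k\gamma\in I_k$, we have $\rho(e^{-i2^k\gamma}u_k)\le2\rho(u)$ for all $k$.
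\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lift $u$ and $v$ to $\U(M)$.

(a) The function $t\mapsto\mu_t(1-\lambda v)$ is nonincreasing and bounded by $2$. Hence
\[
S_n\ge n\|1-\lambda v\|_1-2\ge n\ell(v)-2.
\]
For $n=\lceil(2\pi+2)/\ell(v)\rceil$ this gives $S_n\ge2\pi$. By Lemma \ref{cyclic}, $K(v)^{4n}$ contains every balanced unitary. By Lemma \ref{halve}(i), $\U(M)=K(v)^{20n}$. Since $\ell(v)\le\min_\pm\|1\pm v\|_2\le\sqrt2$, we have $n\le10/\ell(v)$. In particular,
\begin{equation}\label{inU}
\U(M)=K(v)^k\qquad\text{for every integer }k\ge200/\ell(v).
\end{equation}
Also $G=C(v)^{40n}$ with $40n\le400/\ell(v)$, and then every higher power of $C(v)$ equals $G$.

(b) Choose the lift $u$ with $\|1-u\|=\ell_0(u)$, and put $n=7m\lceil1/s\rceil$. For $j\le7m$ we have $j/n\le s$, so the first $7m$ terms of $S_n$ are each at least $\ell_s(v)$. Thus
\[
S_n\ge7m\,\ell_s(v)\ge2\pi\|1-u\|\ge4\rho(u).
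\]
By Lemmas \ref{halve}(ii) and \ref{cyclic}, a scalar multiple of $u$ lies in $K(v)^{20n}$. Hence $u\in C(v)^{40n}$ in $G$.
\end{proof}

\section{The matrix case}

The factorization of $u$ in the last paragraph below is taken from \cite[Section 5]{DT}. A greedy matching replaces the analysis of optimal orderings made there.

\begin{proof}[Proof of Theorem \ref{matrix}]
Put $\delta=\ell_{s-1}(v)$. If $\delta=0$, then $u=1$, which lies in every even power of $C(v)$. So let $\delta>0$, and lift $v$ to $\U(n)$.

From the list of eigenvalues of $v$, with multiplicity, remove pairs at distance at least $\delta$ for as long as possible. Say $r$ pairs are removed. We claim that $2r\ge s$. Otherwise some eigenvalue $\lambda$ remains, and all remaining eigenvalues are at distance less than $\delta$ from it. Then $1-\bar\lambda v$ has at most $2r\le s-1$ singular values $\ge\delta$. This gives $\ell_{s-1}(v)<\delta$, a contradiction.

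Write $D(\beta)=\diag(e^{i\beta},e^{-i\beta})$. Apply Lemma \ref{rot} with $N=\mathbb C^r$ to the $r$ pairs. It shows that $K(v)$ contains every direct sum of $1$'s and at most $r$ blocks $D(\beta_j)$ with $|\beta_j|\le\delta$. Take $4m$-th powers and use $r\lceil n/s\rceil\ge n/2$. It follows that $K(v)^{4m\lceil n/s\rceil}$ contains every $n\times n$ direct sum of $1$'s and blocks $D(\beta_j)$ with $|\beta_j|\le4m\delta$.

Up to conjugacy and a scalar, $u=\diag(e^{i\theta_1},\dots,e^{i\theta_n})$ with $|\theta_j|\le\frac\pi2m\delta$. Subtracting the mean, we arrange that $\sum_j\theta_j=0$ and $|\theta_j|\le4m\delta$. Reorder the $\theta_j$ so that each nonzero partial sum is followed by a term of the opposite sign; this is possible because the total is zero. Then the partial sums $\beta_j=\theta_1+\dots+\theta_j$ satisfy $|\beta_j|\le4m\delta$. Now $u$ is the product over $1\le j<n$ of the blocks $D(\beta_j)$ placed in coordinates $j,j+1$. Grouping the odd $j$ and the even $j$ gives $u\in K(v)^{8m\lceil n/s\rceil}$.
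\end{proof}

\section{Automatic continuity}

The strong operator topology on $G$ is induced by the metric $\ell(g^{-1}h)$, because $\|1-u\|_1\le\|1-u\|_2\le(2\|1-u\|_1)^{1/2}$ for unitary $u$. It is Polish if $M$ has separable predual. We may assume $M\neq\mathbb C$.

\begin{lemma}\label{path}
There are an integer $k$ and elements $g_t\in G$, $0\le t\le1/3$, such that $\ell(g_t)\le3t$ and $C(g_r^{-1}g_t)^k$ is a neighbourhood of $1$ whenever $r<t$.
\end{lemma}

\begin{proof}
If $M=M_n(\mathbb C)$, take $g_t=\diag(e^{it},1,\dots,1)$ and $k=16n$, and apply Theorem \ref{matrix} with $m=s=1$.

Let $M$ be of type $\mathrm{II}_1$. Choose a projection $p$ of trace $1/3$ and an increasing family of projections $q_t\le1-p$ with $\tau(q_t)=t$. Put $g_t=e^{it}p+(1-p)-2q_t$, so $\|1-g_t\|_1\le3t$. For $r<t$, the unitary $v=g_r^*g_t$ has eigenvalues $e^{i(t-r)}$ and $1$, each of weight at least $1/3$, and $-1$, of weight $t-r$.

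The first two eigenvalues give $\delta:=\ell_{1/4}(v)>0$. By Theorem \ref{main}(b), $C(v)^{1120}$ contains the image of every unitary $u$ with $\|1-u\|\le\delta$.

The eigenvalues $\pm1$ give a nonzero projection $e$, commuting with $v$, such that $ve$ is a symmetry of trace zero in $eMe$. It has $\ell=1$ in $eMe$, so \eqref{inU} and \eqref{rules} give $\U(eMe)\oplus1\subseteq K(v)^{200}$. By conjugation, $C(v)^{400}$ contains the image of every unitary that is the identity outside a projection of trace at most $\tau(e)$.

Now suppose $\|1-u\|_1\le\delta\tau(e)$. The spectral projection $f$ of $|1-u|$ for $(\delta,\infty)$ has trace at most $\tau(e)$. So the image of
\[
u=\bigl(f+u(1-f)\bigr)\bigl(uf+1-f\bigr)
\]
lies in $C(v)^{1120}C(v)^{400}$, and we may take $k=1520$.
\end{proof}

The remaining arguments are standard; compare \cite{RS}, \cite{GP} and \cite[Section 8]{DT}. We use three classical facts about Polish groups \cite{Ke}. Analytic sets have the Baire property. If $B$ is nonmeagre and has the Baire property, then $B^{-1}B$ is a neighbourhood of $1$ (Pettis). A continuous bijective homomorphism between Polish groups is a homeomorphism.

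\begin{proof}[Proof of Theorem \ref{auto}]
Let $\phi\colon G\to H$ be a homomorphism to a separable SIN group, and let $V$ be a neighbourhood of $1$ in $H$. Choose a symmetric, conjugation-invariant neighbourhood $W$ of $1$ with $W^{2k}\subseteq V$. Countably many left translates of $W$ cover $H$, so one of them contains both $\phi(g_r)$ and $\phi(g_t)$ for some $r<t$. Then $\phi(g_r^{-1}g_t)\in W^2$. Hence $\phi$ maps the neighbourhood $C(g_r^{-1}g_t)^k$ into $V$, and $\phi$ is continuous.

Now let $M$ have separable predual, and let $\mathcal T$ be any Polish group topology on $G$. For $t>0$ put $B_t=C(g_t)^k$. Since $g_0=1$, this is a strong neighbourhood of $1$. So countably many of its translates cover $G$, and it is nonmeagre for $\mathcal T$. It is also analytic for $\mathcal T$, being a finite union of continuous images of the Cartesian power $G^k$. By Pettis' theorem, $B_t^{-1}B_t$ is a $\mathcal T$-neighbourhood of $1$. On this set $\ell\le6kt$. Letting $t\to0$ shows that the identity map from $(G,\mathcal T)$ to $G$ with the strong topology is continuous. It is therefore a homeomorphism.
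\end{proof}

\end{document}
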